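# Heat fluctuations for a Brownian particle between two gases

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the large deviation function of the heat received by a particle that collides with two ideal gases at different temperatures, for every mass ratio $m$. For a heavy particle, we prove that the function found by Visco for two Langevin thermostats holds at times $1\ll t\ll 1/m$. At times $t\gg1/m$ it is replaced by another explicit function, whose cuts depend on the temperatures alone. The steady-state Fluctuation Relation then holds without restriction for the colder gas. For the hotter gas it holds on a finite interval if the temperature ratio is below 3, and at no nonzero flux otherwise.

---

Few exact statements about systems far from equilibrium are as general as the Fluctuation Relation, which compares the probabilities of opposite values of a time-averaged entropy current. It was discovered for deterministic dynamics [1] and then carried over to Markov processes [2]. When the energy is unbounded, the measured heat differs from the entropy current by a boundary term that can alter its large deviations [3, 4, 5].

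The reference example with two temperatures is the Brownian particle of Derrida and Brunet [6]. Visco [7] solved it at all times. He found extra cuts in the generating function, which produce linear branches in the large deviation function and depend on the two friction coefficients. Later work has treated a harmonic trap [8] and other initial ensembles [9], and has given rigorous results for harmonic networks and Gauss–Markov chains [10]. These studies all rest on Gaussian dynamics. For collisional dynamics, the closest results we know concern a tracer between two thermal walls [11], which forgets its velocity at each collision.

Here we return to the mechanical picture behind the model of [7], a rigid body hit by the molecules of two gases [12], and we make no diffusion approximation. We obtain the whole large deviation function for any mass ratio, recover Visco's function in a window of times, and find what replaces it afterwards. Diffusion approximations are known to misjudge rare events [13]. In the present case the discrepancy stays finite as the mass ratio vanishes, and it can reach zero flux.

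Consider a particle of unit mass, with velocity $v$ and energy $E=v^2/2$. It collides elastically with molecules of mass $m$ drawn from two Maxwellian gases at temperatures $T_i=1/\beta_i$, and recollisions are neglected. A molecule of velocity $v_g$ changes $v$ into $v'=rv+\delta v_g$, where
$$\delta=\frac{2m}{1+m}\in(0,2),\qquad r=1-\delta .$$
The collision frequency is proportional to $|v-v_g|^\sigma$ with $0\le\sigma\le1$, which includes hard collisions ($\sigma=1$) and Maxwell molecules ($\sigma=0$). Gas $i$ therefore produces jumps at the rate
$$k_i(v,v')=\frac{\gamma_i}{\delta s_i}\,b\Big(\frac{v'-v}{s_i}\Big)\,\varphi\Big(\frac{v'-rv}{s_i}\Big),\qquad s_i^2=(1-r^2)T_i,\qquad b(z)=\frac{|z|^\sigma}{\langle|Z|^{\sigma+2}\rangle}. \tag{1}$$
Here $\varphi$ is the density of a standard Gaussian variable $Z$, and $\gamma_i>0$ fixes the density of the gas. The total rate $\nu(v)=\sum_i(\gamma_i/\delta)\langle b(Z-\delta v/s_i)\rangle$ is smooth, even and minimal at $v=0$.

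The normalization $\langle Z^2b(Z)\rangle=1$ is chosen so that the limit $\delta\to0$ at fixed time is the model of [6, 7],
$$\dot v=-\gamma v+\xi_1+\xi_2,\qquad\langle\xi_i(t)\xi_j(t')\rangle=2D_i\delta_{ij}\delta(t-t'), \tag{2}$$
with $\gamma=\gamma_1+\gamma_2$ and $D_i=\gamma_iT_i$. We also write $D=D_1+D_2$, $\beta_0=\gamma/D$ and $\epsilon=\beta_2-\beta_1$.

The heat $Q_1$ is the sum of the increments $E'-E$ over the collisions with gas 1 during $[0,t]$. We call $\pi$ its large deviation function (ldf) if
$$\lim\frac1t\ln{\rm Prob}(Q_1/t\in I)=\sup_{q\in I}\pi(q)$$
for every open interval $I$. The Fluctuation Relation (FR) is the identity
$$\pi(q)-\pi(-q)=\epsilon q. \tag{3}$$
As in [3, 7], we speak of an Extended Fluctuation Relation (EFR) when (3) holds on an interval $|q|\le q^*$ with $q^*>0$. The eigenvalue found in [6, 7] for the model (2) is
$$\mu_0(\lambda)=\frac\gamma2(1-\eta),\qquad\eta=\sqrt{1+4D_1D_2\lambda(\epsilon-\lambda)/\gamma^2}. \tag{4}$$
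We denote by $\lambda_-<\lambda_+$ the zeros of $\eta$, and we set $\lambda^*=2\beta_0-\beta_1$ and $\kappa=2D_1\lambda^*-\gamma$.

Our result is that in each of the three regimes of Table 1 the ldf exists on the whole real line and equals
$$\pi(q)=\inf_{\lambda_L<\lambda<\lambda_R}\,[\mu(\lambda)+\lambda q]. \tag{5}$$

| Regime ($t\to\infty$) | $\mu$ | $\lambda_L$ | $\lambda_R$, stationary start | $\lambda_R$, fixed $v_0$ |
|---|---|---|---|---|
| I: $\delta$ fixed | $\mu_\delta$ | $-\beta_1$ | $\min(\beta_1,\beta_2)$ | $\beta_2$ |
| II: $\delta\to0$, $\delta t\to\infty$ | $\mu_0$ | $-\beta_1$ | $\min(\beta_1,\beta_2)$ | $\beta_2$ |
| III: $\delta t\to0$ | $\mu_0$ | $-\beta_1$ if $\gamma_1>\gamma_2$, otherwise $\lambda_-$ | $\lambda^*$ if $\kappa>0$, otherwise $\lambda_+$ | $\lambda_+$ |

*Table 1. The data entering (5). The last line is the result of [7].*

The function $\mu_\delta$, constructed below, is analytic and strictly convex on $(-\beta_1,\beta_2)$. It satisfies $\mu_\delta(\lambda)=\mu_\delta(\epsilon-\lambda)$ and, at each $\lambda$, $\mu_\delta=\mu_0+O(\delta)$.

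To derive (5) we start from the Laplace transform. For a particle started at $v$, we have $\langle e^{-\lambda Q_1}f(v_t)\rangle_v=e^{tL_\lambda}f(v)$, where
$$L_\lambda f(v)=\int dv'\,\big[k_1(v,v')e^{-\lambda(E'-E)}+k_2(v,v')\big]f(v')-\nu(v)f(v).$$
In regime III we discard the trajectories that leave $\mathcal D=\{v^2\le\ell\}$, where $\ell=\sqrt{t/\delta}$, so that $t\ll\ell\ll1/\delta$. A prime on an average marks this restriction. In regimes I and II we take $\mathcal D=\mathbb R$. The positive constants $C,c$ may change from line to line. They never depend on $t$ or $v$, and in regimes II and III they do not depend on $\delta$.

We use weights $W=e^{aE}$, as Rey-Bellet and Thomas did for anharmonic chains [14]. Call a pair $(\lambda,a)$ *admissible* if
$$0<a-\lambda<\beta_1\ \text{ and }\ 0<a<\beta_2\qquad\text{(regimes I and II)},$$
$$\lambda_-<\lambda<\lambda_+\ \text{ and }\ a_-<a<a_+,\quad a_\pm=\frac{\gamma+2\lambda D_1\pm\gamma\eta}{2D}\qquad\text{(regime III)}.$$
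The basic estimate is the following. For each admissible pair there are a radius $R$ and a positive continuous function $G$, with $G/W\to0$ at infinity, such that on $\mathcal D$
$$(L_\lambda-\mu)W\le-cW+C\,\mathbf 1_{|v|\le R},\qquad|(L_\lambda-\mu)G|\le C\delta\,W. \tag{6}$$
In regime I, $(L_\lambda-\mu)G$ vanishes identically. In regimes II and III, $R$ and $G$ do not depend on $\delta$.

We first prove (6) at fixed $\delta$. Put $X=(v'-v)/\sqrt m$ and $Y=\sqrt m\,(v'+v)$, so that $XY=2(E'-E)$. Then (1) gives
$$k_i\,e^{y(E'-E)}\propto|X|^\sigma\exp\Big\{-\frac{\beta_i}8\big[X^2+Y^2+2(1-2yT_i)XY\big]\Big\}. \tag{7}$$
The quadratic form is positive definite exactly when $0<y<\beta_i$. For an admissible pair we therefore have $W^{-1}L_\lambda W=K-\nu$ as operators, where the kernel
$$K(v,v')=k_1e^{(a-\lambda)(E'-E)}+k_2e^{a(E'-E)}$$
is positive for $v\ne v'$ and at most $Ce^{-c(v^2+v'^2)}$.

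For $\mu>-\nu(0)$, the operator $A=(\mu+\nu)^{-1}K$ is Hilbert–Schmidt on $L^2(\mathbb R)$. By Jentzsch's theorem [15], a compact integral operator with an almost everywhere positive kernel has a positive spectral radius $\rho$, which is an algebraically simple eigenvalue with positive right and left eigenfunctions. Perturbation theory for a simple eigenvalue then shows that $\rho$ is analytic in $(\lambda,\mu)$ and that $\partial_\mu\rho<0$. Moreover $\rho$ does not depend on $a$, since $a$ cancels from the traces of $A^n$, $n\ge2$.

Clearly $\rho\to0$ as $\mu\to\infty$. At the other end, $K$ is bounded below on $B\times[-1,1]$ and on $[-1,1]\times B$, where $B=[2,3]$. Hence
$$A^2\mathbf 1_B\ge c\Big(\int_{-1}^1\frac{dv}{\mu+\nu(v)}\Big)\mathbf 1_B .$$
The integral diverges as $\mu\downarrow-\nu(0)$, because $\nu(v)-\nu(0)=O(v^2)$. Thus the equation $\rho=1$ has a unique solution $\mu_\delta(\lambda)>-\nu(0)$, and this solution is analytic.

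The corresponding eigenfunction $g$ is continuous and has Gaussian decay, so $G=gW$ solves $L_\lambda G=\mu_\delta G$. Also $L_\lambda W=(K1-\nu)W$, with $K1\to0$ at infinity and $\nu\ge\nu(0)>-\mu_\delta$. This proves (6) in regime I.

The properties of $\mu_\delta$ follow from the same construction. The positive eigenfunction $g=e^{-aE}$ gives $\mu_\delta(0)=0$. Exchanging $v$ and $v'$ in (7) replaces $y$ by $\beta_i-y$, which gives $\mu_\delta(\lambda)=\mu_\delta(\epsilon-\lambda)$.

For strict convexity, take eigenfunctions $g_1,g_2$ for two admissible pairs with different values of $\lambda$, and let $\bar\mu$ be the mean of the two eigenvalues. At the midpoint of the two pairs, the Cauchy–Schwarz inequality gives
$$K\sqrt{g_1g_2}<(\bar\mu+\nu)\sqrt{g_1g_2}.$$
The inequality is strict: equality would force $G_1/G_2$ to be constant in the $k_2$ term and nonconstant in the $k_1$ term. Pairing with the left eigenfunction gives $\rho<1$ at $\mu=\bar\mu$, so the eigenvalue at the midpoint is smaller than $\bar\mu$.

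We next prove (6) for small $\delta$. We have $L_\lambda W=[\Omega_1(a-\lambda)+\Omega_2(a)]W$, where $\Omega_i(y)=\int dv'\,k_i\,[e^{y(E'-E)}-1]$. Set $x=\delta v/s_i$ and $\theta=(2-\delta)T_iy$, so that $x^2=\delta v^2/[(2-\delta)T_i]$. Substituting $v'=v+s_iZ$ and symmetrizing in $Z$ gives
$$\Omega_i(y)=\frac{\gamma_i}\delta e^{-x^2/2}\Big\langle b(Z)\big[e^{\theta\delta Z^2/2}\cosh((1-\theta)xZ)-\cosh(xZ)\big]\Big\rangle. \tag{8}$$
The Taylor expansion of the square bracket is $[\theta\delta-\theta(2-\theta)x^2]Z^2/2$. The remainder, once averaged, is $O((\delta+x^2)^2e^{Cx^2})$. Therefore, for any fixed $\lambda\in(\lambda_-,\lambda_+)$ and any fixed $a$,
$$\frac{L_\lambda W}W=Da-\lambda D_1-F(a)v^2+O\big(\delta(1+v^4)e^{C\delta v^2}\big), \tag{9}$$
where
$$F(a)=\gamma_1(a-\lambda)[1-T_1(a-\lambda)]+\gamma_2a(1-T_2a)=D(a-a_-)(a_+-a).$$

Every admissible pair has $F(a)>0$, and so $a>a_-$. Since $Da_--\lambda D_1=\mu_0$, the choice $G=e^{a_-E}$ gives the second inequality of (6). In regime III, $\delta v^2\to0$ uniformly on $\mathcal D$, so (9) gives the first inequality as well.

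Regime II requires a bound valid at all velocities. If $0<y<\beta_i$, then $|1-\theta|\le p<1$ for small $\delta$, with $p$ fixed. Split the square bracket in (8) as
$$(e^{\theta\delta Z^2/2}-1)\cosh((1-\theta)xZ)+\big[\cosh((1-\theta)xZ)-\cosh(xZ)\big].$$
The first part is at most $\delta Z^2e^{\delta Z^2}\cosh(pxZ)$ in absolute value. Because $p<1$, it contributes at most $C$ to $\Omega_i$. The second part is at most $-(1-p^2)[\cosh(xZ)-1]$, as one sees from the power series. Finally, $e^{-x^2/2}\langle b(Z)\cosh(xZ)\rangle=\langle b(Z-x)\rangle\ge\langle b(Z)\rangle$. Altogether,
$$\Omega_i(y)\le C-\frac c\delta\big(1-e^{-x^2/2}\big).$$
For $R$ large and $\delta$ small, the right side lies below any prescribed negative number on $|v|\ge R$. This completes the proof of (6).

We now turn (6) into bounds on the generating function. Fix $\omega\in(0,c/2)$ and a radius $R_1$. Choose $\alpha>0$ so small that $\alpha C\le\omega G$ on $|v|\le R$ and $\alpha W<G$ on $|v|\le R_1$. As soon as $C\delta\le\alpha c/2$ (no condition is needed in regime I), (6) gives
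$$(L_\lambda-\mu-\omega)(G+\alpha W)\le0,\qquad(L_\lambda-\mu+\omega)(G-\alpha W)\ge0 .$$
Because the jump rates are nonnegative, the second inequality also holds for $f=\max(G-\alpha W,0)$, which has compact support.

For the process killed outside a bounded interval, the generator is bounded and its semigroup preserves positivity. Both inequalities can then be integrated in time, and the interval can be enlarged by monotone convergence. For every duration $\tau$ we obtain
$$\langle e^{-\lambda Q_1}W(v_\tau)\rangle'_v\le Ce^{(\mu+\omega)\tau}W(v),\qquad\langle e^{-\lambda Q_1}f(v_\tau)\rangle'_v\ge e^{(\mu-\omega)\tau}f(v). \tag{10}$$
In regime I this identifies $\mu_\delta$ as the growth rate of $\langle e^{-\lambda Q_1}\rangle_v$. In regime II we may take $\alpha$ and $\omega$ proportional to $\delta$, which proves $\mu_\delta=\mu_0+O(\delta)$.

The position of the cuts is decided by the initial and final energies. At $\lambda=0$ and for $0<a<\min(\beta_1,\beta_2)$, (6) reads $L_0W\le-cW+C$ on the whole line. This holds at fixed $\delta$, and uniformly for small $\delta$, so it is available in all three regimes. For an irreducible jump process with a positive kernel such as ours, this drift condition implies non-explosion, a unique stationary law, and [16]
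$$\langle W(v_\tau)\rangle_v\le e^{-c\tau}W(v)+C,\qquad\langle W\rangle_{\rm st}\le C. \tag{11}$$
It also bounds the probability of leaving $\mathcal D$ in regime III by $C(1+t)e^{-a\ell/2}$. Since $\ell\gg t$, the discarded trajectories are negligible.

In regime III the stationary average of $e^{aE}\mathbf 1_{\mathcal D}$ stays bounded for the wider range $0<a<\beta_0$, in which $(0,a)$ is admissible. To see this, take $0<a'<\min(a,\beta_1,\beta_2)$ and
$$\tilde W=\min\big(e^{aE},\,e^{a'E+(a-a')\ell/2}\big).$$
At each point, $L_0\tilde W$ is at most $L_0$ applied to the function that realizes the minimum there. That function is the first one on $\mathcal D$ and the second one outside. Hence $L_0\tilde W\le-c\tilde W+C$ everywhere, and $\langle\tilde W\rangle_{\rm st}\le C$.

By (10), $\langle e^{-\lambda Q_1}\rangle'\le Ce^{(\mu+\omega)t}$ whenever $\lambda$ has an admissible partner $a>0$ for which the initial average of $W\mathbf 1_{\mathcal D}$ is bounded. In regimes I and II, such a partner exists throughout the intervals of Table 1.

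In regime III the conditions are $a_+>0$ and, for a stationary start, $a_-<\beta_0$. Both hold at $\lambda=0$, where $a_-=0$ and $a_+=\beta_0$. Now
$$F(0)=-D_1\lambda(\lambda+\beta_1),\qquad F(\beta_0)=D_1\lambda(\lambda^*-\lambda).$$
At $\lambda=-\beta_1$ we have $F'(0)=\gamma_2-\gamma_1$, and at $\lambda=\lambda^*$ we have $F'(\beta_0)=\kappa$. Inside $(\lambda_-,\lambda_+)$, therefore, $a_+$ vanishes only at $-\beta_1$, and only if $\gamma_1>\gamma_2$. Likewise $a_-$ reaches $\beta_0$ only at $\lambda^*$, and only if $\kappa>0$, in which case $\lambda^*>0$. By continuity both conditions hold throughout the intervals in the last line of Table 1.

Each of these intervals contains $\lambda=0$, so Chebyshev's inequality proves the large deviation upper bound with the function (5).

For the lower bound we begin with the curved part of $\pi$, using the usual tilting argument [17]. Let $q(\lambda)=-\mu'(\lambda)$ and fix a tolerance $h>0$. Since $\mu$ is differentiable, there is a small $l>0$ with
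$$\mu(\lambda\pm l)\pm l\,q(\lambda)-lh\le\mu(\lambda)-lh/2 .$$
Take $\omega<lh/4$ and apply the first bound of (10) at $\lambda\pm l$. It shows that the trajectories with $|Q_1/\tau-q(\lambda)|\ge h$ make a negligible contribution to the second bound of (10). Hence, uniformly for initial velocities $|v|\le R_1$, and for durations $\tau=t-o(t)$,
$${\rm Prob}\big(|Q_1/\tau-q(\lambda)|<h,\ |v_\tau|\le R_2\big)\ge\exp\big\{t\,[\mu(\lambda)+\lambda q(\lambda)-O(h)-o(1)]\big\}, \tag{12}$$
where $[-R_2,R_2]$ contains the support of $f$. By (11), we can choose $R_1$ so that $[-R_1,R_1]$ has initial probability at least $1/2$. This proves the lower bound for $q_-<q<q_+$, where $q_+$ and $q_-$ are the limits of $q(\lambda)$ at $\lambda_L$ and $\lambda_R$.

If $q_+$ or $q_-$ is finite, (5) continues beyond it as a straight line of slope $\lambda_L$ or $\lambda_R$. Call the *cost* of an event $-t^{-1}$ times the logarithm of its probability. It suffices to find, for each $\chi>0$, episodes of duration $o(t)$ of two kinds:

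- one that adds $\chi t$ to the heat at cost $|\lambda_L|\chi$;
- one that removes $\chi t$ from the heat at cost $\lambda_R\chi$.

Indeed, we can attach such an episode to (12) by the Markov property, with $\chi=|q-q(\lambda)|$. Letting $h\to0$, and then $\lambda\to\lambda_L$ or $\lambda\to\lambda_R$, gives the linear branches.

In regimes I and II these episodes use one gas at a time. Let $n\ge2$ be the smallest integer with $|r|^n\le h$, so that $n=O(1/\delta)$ at fixed $h$. The probability density for going from $v$ to $w$ in unit time through exactly $n$ collisions, all with gas $i$, is
$$p_i(v,w)=\frac{(\gamma_i/\delta)^n}{n!}\,g_n(v,w)\,\Big\langle\prod_{j=1}^nb\Big(\frac{v_j-v_{j-1}}{s_i}\Big)\,e^{-\int_0^1\nu\,d\tau}\Big\rangle .$$
Here $g_n$ is the Gaussian density in $w$ with mean $r^nv$ and variance $(1-r^{2n})T_i$. The average runs over uniformly distributed collision times and over the Gaussian chain $v_j=rv_{j-1}+s_iZ_j$, conditioned to go from $v$ to $w$.

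We bound this average by Jensen's inequality. Given all the other velocities, an interior $v_j$ has variance $s_i^2/(1+r^2)$. Each argument of $b$ is thus Gaussian with variance at least $1/2$, and so $\langle\ln b\rangle\ge-C$. The conditioned $v_j$ has variance at most $T_i$, and mean at most $|v|+|w|$ in absolute value. In addition, $\nu(v)\le C(1+\sqrt\delta\,|v|)/\delta$. Using $n!\le n^n$, we obtain
$$\ln p_i(v,w)\ge-\frac{\beta_iw^2}2-Ch(v^2+w^2)-C_h\Big(\frac1\delta+\frac{|v|+|w|}{\sqrt\delta}\Big), \tag{13}$$
where only $C_h$ depends on $h$. When $v^2$ and $w^2$ are $O(t)$, the last term is $o(t)$ provided that $\delta t\to\infty$. Gas $i$ alone can then charge the particle to energy $\chi t$ at cost $\beta_i\chi$, or discharge it to $|w|\le1$ at no cost, up to errors $O(h)+o(1)$.

The required episodes follow:

- To add heat, gas 1 charges the particle during $[t-1,t]$, at cost $\beta_1\chi$.
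- To remove heat from a fixed $v_0$, gas 2 charges the particle during $[0,1]$ and gas 1 discharges it during $[1,2]$, at cost $\beta_2\chi$.
- To remove heat in the stationary process, the hotter gas charges the particle during $[-1,0]$, before the counting starts, and gas 1 discharges it during $[0,1]$. The cost is $\min(\beta_1,\beta_2)\chi$.

This proves (5) in regimes I and II.

In regime III the last term of (13) is too large, and both gases must act together. Write $u=v/\sqrt t$. Over a fixed time interval, multiply $k_i$ by $e^{\sqrt t\,\psi_i(\tau)(v'-v)}$, where the controls $\psi_i$ are bounded and piecewise continuous. For bounded $u$, both $x$ and $\sqrt t\,\psi_is_i$ are $O(\sqrt{\delta t})$. The substitution that led to (8) gives
$$\int dv'\,k_i\big[e^{\sqrt t\,\psi_i(v'-v)}-1\big]=t\,(D_i\psi_i^2-\gamma_i\psi_iu)+o(t),$$
$$\int dv'\,k_i\,e^{\sqrt t\,\psi_i(v'-v)}\,(v'-v)=\sqrt t\,(2D_i\psi_i-\gamma_iu)+o(\sqrt t),$$
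while the tilted second moment of $v'-v$ per unit time is $O(1)$.

The martingale parts of $u$, of $Q_1/t$ and of the log-likelihood ratio divided by $t$ thus have variance $O(1/t)$. Stop the process when $|u|$ exceeds a large constant, and apply Doob's and Gronwall's inequalities. Under the tilted law, these three quantities then converge in probability to the deterministic values given by
$$\dot u=-\gamma u+2D_1\psi_1+2D_2\psi_2,\qquad\frac{Q_1}t=\int d\tau\,u\,(2D_1\psi_1-\gamma_1u),\qquad S=\int d\tau\,(D_1\psi_1^2+D_2\psi_2^2).$$
Undoing the tilt, the original process follows this path and receives this heat, within $o(1)$, at cost at most $S+o(1)$. In particular, $u$ can be moved between $0$ and $h$ in unit time with cost and heat $O(h^2)$.

Suppose first that $\gamma_1>\gamma_2$. At the end of the observation time, bring $u$ to $h$ and apply $\psi_1=\beta_1u$, $\psi_2=0$. Then $\dot u=(\gamma_1-\gamma_2)u$. Heat is gained at the rate $\gamma_1u^2$ and cost accumulates at the rate $\beta_1\gamma_1u^2$. Any heat $\chi t$ is therefore added in a finite time at cost $\beta_1\chi$.

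Suppose next that $\kappa>0$ and that the start is stationary. Before time 0, bring $u$ to $h$ and apply $\psi_1=\psi_2=\beta_0u$. Then $\dot u=\gamma u$, and a value $u_0$ is reached at cost $\beta_0u_0^2/2$. After time 0, apply $\psi_1=(\beta_1-\beta_0)u$ and $\psi_2=\beta_0u$, which give $\dot u=-\kappa u$. When $u=h$, steer it to $0$. Put $J=u_0^2/(2\kappa)$. Up to $O(h^2)$, the heat is $-D_1\lambda^*Jt$ and the total cost is
$$\big[\beta_0\kappa+D_1(\beta_1-\beta_0)^2+D_2\beta_0^2\big]J=D_1\lambda^{*2}J,$$
which is $\lambda^*$ per unit of heat removed.

This last episode ends with $v=o(\sqrt t)$, whereas (12) starts from $|v|\le R_1$. By (11), a further time $o(t)$ of free evolution brings the particle to $|v|\le R_1$ with probability at least $3/4$. During that time $Q_1=o(t)$ with probability tending to one. This follows from the regime II form of (10), which holds for all small $\delta$, taken at two small opposite values of $\lambda$. The proof of (5) is complete.

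We can now make the ldf explicit. In regime II,
$$\pi(q)=\begin{cases}\mu_0(\lambda_R)+\lambda_Rq,&q<q_-,\\[3pt] \dfrac{\gamma+\epsilon q}2-\dfrac12\sqrt{(\gamma^2+\epsilon^2D_1D_2)\Big(1+\dfrac{q^2}{D_1D_2}\Big)},&q_-\le q\le q_+,\\[3pt] \min(\gamma_1,\gamma_2)-q/T_1,&q>q_+,\end{cases} \tag{14}$$
with $q_+=\gamma_1\gamma_2(T_1+T_2)/|\gamma_1-\gamma_2|$. If $\lambda_R=\beta_2$, then $q_-=-q_+$. In the steady state with $T_1>T_2$ we have instead
$$q_-=\frac{\gamma_1\gamma_2\,(T_1-3T_2)}{\sqrt{\gamma^2+4\gamma_1\gamma_2(1-2T_2/T_1)}} .$$
The middle line of (14) is Visco's central branch. (The branches printed in the arXiv version of [7] carry an additional constant $-\gamma$, which does not affect (3).) The steady-state functions of regimes II and III differ, in particular, whenever $\gamma_1<\gamma_2$ or $T_1>T_2$.

Regime I also contains a closed-form case. For equal masses and $\sigma=0$, the ansatz $G=c_1e^{\lambda E}+c_2$ reduces the eigenvalue problem to a $2\times2$ matrix, and
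$$\mu_\delta(\lambda)=-\frac\gamma2+\frac12\sqrt{(\gamma_1-\gamma_2)^2+\frac{4\gamma_1\gamma_2}{\sqrt{(1+\lambda T_1)(1-\lambda T_2)}}}\;.$$

The validity of the FR in regimes I and II can be decided without knowing $\mu$ in detail. Let $\pi_c$ be the function (5) with the full interval $(-\beta_1,\beta_2)$. This interval and $\mu$ are both invariant under $\lambda\to\epsilon-\lambda$, so $\pi_c$ satisfies (3) for all $q$. Symmetry and strict convexity also show that $q(\lambda)$ has the sign of $\epsilon/2-\lambda$. If $T_1>T_2$, then $q_-=q(\beta_1)$ has the sign of $\beta_2-3\beta_1$. The steady state therefore has three possible behaviours.

- **$T_1\le T_2$.** Here $\pi=\pi_c$, and the FR holds for every $q$.
- **$T_2<T_1<3T_2$.** Here $q_-<0$. We have $\pi=\pi_c$ for $q\ge q_-$, and $\pi>\pi_c$ for $q<q_-$. The FR fails, and the EFR holds with $q^*=|q_-|$ and on no larger interval.
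- **$T_1\ge3T_2$.** Here $q_-\ge0$. For $q>0$, formula (5) gives $\pi(q)-\pi(-q)\le2q/T_1\le\epsilon q$. The first inequality is an equality exactly for $q\le q_-$, and the second is strict unless $q_-=0$. Hence (3) fails at every $q\ne0$.

These thresholds do not depend on the mass ratio, the gas densities or the exponent $\sigma$. In regime II with $T_1>T_2$, the difference $\pi(q)-\pi(-q)$ is constant for $q>q_+$. This is the type of saturation found by van Zon and Cohen for a dragged particle [3].

The contrast with the Langevin model can be complete. For $\gamma_2=10\gamma_1$ and $T_1=4T_2$ we find $\kappa=-3\gamma_1/7<0$, so there is no extra cut in regime III. The same heavy particle thus obeys the FR for all $q$ when $1\ll t\ll1/\delta$, and violates it for all $q\neq0$ when $t\gg1/\delta$.

Some comments on initial conditions are in order. For a fixed $v_0$, regimes I and II give $\pi=\pi_c$, so the FR holds for all parameters. Visco observed that at $T_1=T_2$ and $\gamma_1>\gamma_2$ a fixed initial velocity makes the ldf asymmetric, as though a current were flowing. For gases this asymmetry is a transient of regime III.

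If the initial velocity is instead Maxwellian at a temperature $T_{\rm in}$, our proof gives $\lambda_R=\min(\beta_2,1/T_{\rm in})$ in regimes I and II. The upper bound now requires $a<1/T_{\rm in}$. In the lower bound, the charging step is replaced by the initial draw when that is cheaper.

The difference between the two long-time descriptions has a simple origin, visible in (13). To silence a Langevin bath while the velocity is of order $\sqrt t$, its noise must cancel a friction force of that order, and the logarithm of the probability of doing so is of order $-t$. This is why the frictions enter the cuts of [7]. A gas is silenced simply by not colliding, with a log-probability of order $-(1/\delta+\sqrt{t/\delta})$. Once $t\gg1/\delta$ this is negligible, and only the temperatures remain in the cuts. The Derrida–Brunet eigenvalue therefore survives the passage from Langevin baths to gases, while the domain of validity of the Fluctuation Relation does not. We have not determined the ldf in the crossover where $\delta t$ tends to a finite nonzero limit.
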